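\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{defn}[example]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[example]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[example]{Proposition}
\newtheorem{lem}[example]{Lemma}
\newtheorem{cor}[example]{Corollary}
\newtheorem{thm}{Theorem}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bd}{\mathbf d}
\newcommand{\ba}{\mathbf a}
\newcommand{\vac}{\mathbf 1}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Real}{Re}

\title{The full quantum Witten-Kontsevich series:\\ weighted Hurwitz numbers and the minimal level}
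\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum Witten-Kontsevich series depends on two parameters $\epsilon$ and $\hbar$. Blot proved that its restriction to $\epsilon=0$ is given by one-part double Hurwitz numbers. We extend this theorem to the whole series. The same covers appear at every order in $\epsilon$, each counted with an explicit positive weight.

We then prove Blot's two conjectures on the minimal level: the correlators of order $\epsilon^{2l}\hbar^{g-l}$ vanish when $\sum d_i<2g-3+n-l$, and at this bound they are the Hodge integrals $\int\lambda_g\lambda_l\psi_1^{d_1}\cdots\psi_n^{d_n}$. We also prove the extension to all cohomological field theories conjectured by Blot, Lewa\'nski and Shadrin. These statements follow from an identity in the cohomology of the moduli space of curves.
\end{abstract}

\tableofcontents

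\section{Introduction}

\subsection{Overview}

Buryak and Rossi \cite{BR16} quantized the double ramification hierarchy of any cohomological field theory (CohFT), and Buryak, Dubrovin, Gu\'er\'e and Rossi \cite{BDGR20} attached tau functions to the quantum hierarchies. The trivial CohFT gives a quantization of KdV, and the logarithm of its distinguished tau function is the quantum Witten-Kontsevich series $F^{(q)}$. The coefficients of $\epsilon^{2l}\hbar^{g-l}$ in this series are the correlators $\langle\tau_{d_1}\dots\tau_{d_n}\rangle_{l,g-l}$. For $l=g$ they are the intersection numbers of $\psi$-classes on $\oM_{g,n}$.

The main theorem of Blot \cite{Blo22} treats the other extreme, $l=0$. It identifies these correlators with the coefficients of the one-part double Hurwitz polynomials of Goulden, Jackson and Vakil \cite{GJV05}. As a consequence they vanish for $\sum d_i<2g-3+n$ and are $\lambda_g$-integrals at this bound. Blot conjectured that a minimal level of the same kind exists for every $l$ \cite[Conjectures 1 and 2]{Blo22}.

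Two later works deal with arbitrary $l$. Blot and Buryak \cite{BB24} expressed the correlators through relative Gromov-Witten invariants of $\mathbb P^1$ with a Hodge class, and gave a shorter proof for $l=0$. Blot, Lewa\'nski and Shadrin \cite{BLS24} expressed the correlators of any CohFT as integrals over spaces of rubber maps, and those of CohFTs of low degree as integrals of $\Omega$-classes. They proved the dilaton equation and an upper bound on $\sum d_i$. They left the minimal level as a conjecture, now stated for every CohFT \cite[Conjecture 1]{BLS24}, and recorded it as known for the trivial CohFT with $l=0$.

In this paper we remove the restriction $l=0$ from both the Hurwitz formula and the minimal level. Theorem~\ref{thm:main} gives every correlator of $F^{(q)}$ as a coefficient of a weighted count of factorizations in the symmetric group. We deduce it from the rubber formula of \cite{BLS24}. For $l\geq1$ it is a finite sum with an elementary recursion; we do not obtain a product formula like the one that \cite{GJV05} gives for $l=0$. Theorem~\ref{thm:level} proves the minimal level conjecture for every CohFT. It follows from Theorem~\ref{thm:cycle}, which determines the lowest term of the rubber classes themselves.

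The lower bound is the harder result, because it does not hold term by term. The correlators are built from lattice sums such as $\sum_{a+b=\mu}(ab)^m$, and this polynomial in $\mu$ has a nonzero linear term however large $m$ is. To exhibit the cancellations, we write the Laplace transform of the $j$-th rubber class as a sum of derivatives of order $j+1$ of functions that decay exponentially on a suitable contour. A Fourier transform then gives the order of vanishing, and a divisibility argument gives the lowest term.

Several of our tools adapt earlier ideas. The operators $V_a$ of Section~\ref{sec:operators} are cohomology-valued versions of the Fourier modes of the densities of \cite{BR16}, and Lemma~\ref{lem:commute} is the corresponding version of the recursion proved there. They play the role of the operators $\mathcal E$ of Okounkov and Pandharipande \cite{OP06}, which Johnson \cite{Joh15} used to bound from below the degrees in double Hurwitz numbers. Oberdieck and Pixton \cite{OP18} used similar graph sums of double ramification cycles for the elliptic curve. Our contour is suggested by the standard passage, in conformal field theory, from the vacuum on a circle to a thermal state on a line.

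\subsection{The quantum Witten-Kontsevich series}

\subsubsection{The correlators}

Let $\psi_i$ and $\lambda_j$ be the cotangent and Hodge classes on $\oM_{g,n}$, and set $\Lambda(y)=\sum_j y^j\lambda_j$. For integers $a_i$ with zero sum, let $\DR_g(a_1,\dots,a_n)\in H^{2g}(\oM_{g,n})$ be the double ramification cycle. It is an even polynomial in the $a_i$, by results of Pixton and Spelier (see \cite{Spe24}), and
\begin{equation}\label{eq:DRzero}
\DR_g(0,\dots,0)=(-1)^g\lambda_g,
\end{equation}
see \cite{JPPZ17}. For a list $\ba=(a_1,\dots,a_n)$ we write $|\ba|=a_1+\dots+a_n$, whatever the signs. Square brackets in front of an expression extract a coefficient.

The Hamiltonian densities of the quantum KdV hierarchy are
\begin{equation}\label{eq:densities}
H_d=\sum_{2g+m>0}\frac{(i\hbar)^g}{m!}\sum_{\ba\in\Z^m}\Bigl(\int_{\DR_g(0,\ba,-|\ba|)}\psi_1^{d+1}\Lambda\bigl(\tfrac{-\epsilon^2}{i\hbar}\bigr)\Bigr)p_{a_1}\cdots p_{a_m}e^{i|\ba|x}.
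\end{equation}
They are differential polynomials in $u=\sum_a p_ae^{iax}$. Let $\overline H_d$ be the coefficient of $e^{i0x}$ in $H_d$, and let $[\cdot,\cdot]$ be the commutator of the normally ordered star product with $[p_a,p_b]=i\hbar a\delta_{a+b,0}$. The series $F^{(q)}$ of \cite{Blo22} is determined, up to its constant term, by
\begin{gather*}
\frac{\partial^{n+1}F^{(q)}}{\partial t_0\partial t_{d_1}\cdots\partial t_{d_n}}\Big|_{t_*=0}=\hbar^{1-n}\bigl[\dots[H_{d_1-1},\overline H_{d_2}],\dots,\overline H_{d_n}\bigr]\Big|_{\partial_x^su=\delta_{s,1}},\\
\frac{\partial F^{(q)}}{\partial t_0}=\sum_{d\geq0}t_{d+1}\frac{\partial F^{(q)}}{\partial t_d}+\frac{t_0^2}{2}-\frac{i\hbar}{24}.
\end{gather*}
The correlator $\langle\tau_{d_1}\dots\tau_{d_n}\rangle_{l,g-l}$ is the coefficient of $\epsilon^{2l}(-i\hbar)^{g-l}$ in $\partial_{t_{d_1}}\cdots\partial_{t_{d_n}}F^{(q)}|_{t_*=0}$.

Now let $c_{g,n}(v_1,\dots,v_n)$ be a CohFT with unit, and let $c_{g,n;k}$ be its part in $H^{2k}(\oM_{g,n})$. Inserting it in \eqref{eq:densities} gives the quantum double ramification hierarchy, and the same construction gives correlators
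\[
\langle\tau_{d_1}(v_1)\dots\tau_{d_n}(v_n)\rangle_{l,g-l;k},
\]
where $k$ records the degree of the CohFT; see \cite[Section 1.2]{BLS24}. We keep the normalization of \cite{Blo22}, that is, we take the coefficient of $\epsilon^{2l}(-i\hbar)^{g-l}$. Our correlators are thus those of \cite{BLS24} multiplied by $i^{4g-3+n-l-k-\sum d_i}$.

\subsubsection{The rubber classes}

Let $\mu=(\mu_1,\dots,\mu_n)$ be positive integers, with $n\geq1$ and $2g-1+n>0$. Let $\oM^\sim_g(\mu,|\mu|)$ be the space of genus $g$ rubber maps to $\mathbb P^1$ with profile $\mu$ over $0$ and a single point over $\infty$. The map $\st$ to $\oM_{g,n+1}$ retains the stabilized source, the point over $\infty$ being the last marking. Let $\tilde\psi_0$ be the cotangent class of the target at $0$. Define
\[
\R_g^j(\mu)=\st_*\bigl(\tilde\psi_0^{\,j}\,[\oM_g^\sim(\mu,|\mu|)]^{\vir}\bigr)\in H^{2(g+j)}(\oM_{g,n+1}),\qquad \R_g=\sum_{j\geq0}\R_g^j.
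\]
In particular $\R_g^0(\mu)=\DR_g(\mu,-|\mu|)$. Let $\pi:\oM_{g,n+1}\to\oM_{g,n}$ forget the last marking. The following result is all that we use about the correlators.

\begin{prop}[{Blot-Lewa\'nski-Shadrin \cite[Proposition 2.3 and Theorem 1]{BLS24}}]\label{prop:BLS}
The class $\R_g^j(\mu)$ is a polynomial in $\mu$ of degree at most $2g+j$, with the parity of $j$. If $2g-2+n>0$, then $\pi_*\R_g^j$ is divisible by $|\mu|$, and for every CohFT with unit
\begin{multline}\label{eq:BLS}
\langle\tau_{d_1}(v_1)\dots\tau_{d_n}(v_n)\rangle_{l,g-l;k}\\
=(-1)^{\frac{4g-3+n-l-k-\sum d_i}{2}}\,[\mu_1^{d_1}\cdots\mu_n^{d_n}]\;\frac{1}{|\mu|}\int_{\oM_{g,n}}\lambda_l\,c_{g,n;k}(v_1,\dots,v_n)\,\pi_*\R_g(\mu).
\end{multline}
\end{prop}

By parity, the coefficient on the right vanishes when the exponent of $-1$ is not an integer.

\subsection{Weighted one-part double Hurwitz numbers}

Fix $0\leq l\leq g$ and positive integers $\mu=(\mu_1,\dots,\mu_n)$, and set
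\[
r=2g-1+n,\qquad m=r-2l.
\]
Choose a permutation $\sigma_0\in S_{|\mu|}$ with cycles of lengths $\mu_1,\dots,\mu_n$. For transpositions $\gamma_1,\dots,\gamma_m$, write $\sigma_s=\gamma_s\cdots\gamma_1\sigma_0$. We call $(\gamma_1,\dots,\gamma_m)$ a \emph{one-part factorization} if $\sigma_m$ is a single cycle of length $|\mu|$. It describes a cover of $\mathbb P^1$ of genus $g-l$ with profiles $\mu$ and $(|\mu|)$ over two points and $m$ further simple branch points. Let $N_3(\sigma)$ be the sum of the cubes of the cycle lengths of $\sigma$, fixed points included.

\begin{defn}\label{def:H}
The \emph{weighted one-part double Hurwitz number} is
\[
H_\mu^{g,l}=\frac{1}{\mu_1\cdots\mu_n}\sum_{(\gamma_1,\dots,\gamma_m)}\ \sum_{0\leq s_1\leq\dots\leq s_l\leq m}\ \prod_{j=1}^l\frac{s_j+2j-1}{12}\,N_3(\sigma_{s_j}),
\]
where the first sum runs over the one-part factorizations.
\end{defn}

For $l=0$ every factorization has weight $1$, and $H_\mu^{g,0}$ is the one-part double Hurwitz number of \cite{GJV05,Blo22}.

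\subsection{Statement of the results}

\subsubsection{The correlators of the quantum Witten-Kontsevich series}

\begin{thm}\label{thm:main}
Let $0\leq l\leq g$ and $n\geq1$, with $2g-2+n>0$. Then $H_\mu^{g,l}/|\mu|$ is a polynomial in $\mu$, and
\[
\langle\tau_{d_1}\dots\tau_{d_n}\rangle_{l,g-l}=(-1)^{\frac{4g-3+n-l-\sum d_i}{2}}\,[\mu_1^{d_1}\cdots\mu_n^{d_n}]\;\frac{H_\mu^{g,l}}{(2g-1+n)!\,|\mu|}.
\]
\end{thm}

The case $l=0$ is the main theorem of \cite{Blo22}.

\begin{example}
Take $n=1$. If $l=g$, then $m=0$ and $H_\mu^{g,g}=(2g-1)!!\,(\mu^3/12)^g/\mu$, so that $\langle\tau_{3g-2}\rangle_{g,0}=1/(24^gg!)$. If $g=2$ and $l=1$, a factorization cuts the cycle in two and joins it again, and
\[
\frac{H_\mu^{2,1}}{4!\,\mu}=\frac{1}{4!\,\mu}\sum_{a+b=\mu}\frac{ab}{2}\cdot\frac{\mu^3+2(a^3+b^3)+3\mu^3}{12}=\frac{\mu^5}{720}-\frac{\mu^3}{576}+\frac{\mu}{2880}.
\]
This gives the values of $\langle\tau_5\rangle_{1,1}$, $\langle\tau_3\rangle_{1,1}$ and $\langle\tau_1\rangle_{1,1}$ listed in \cite[Table 1]{Blo22}.
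\end{example}

\subsubsection{The minimal level}

\begin{thm}\label{thm:level}
Fix a CohFT with unit. Let $0\leq l\leq g$, $k\geq0$ and $n\geq1$, with $2g-2+n>0$. The correlator $\langle\tau_{d_1}(v_1)\dots\tau_{d_n}(v_n)\rangle_{l,g-l;k}$ vanishes if $\sum d_i<2g-3+n-l-k$. If $\sum d_i=2g-3+n-l-k$, it equals
\[
\int_{\oM_{g,n}}\lambda_g\lambda_l\,\psi_1^{d_1}\cdots\psi_n^{d_n}\,c_{g,n;k}(v_1,\dots,v_n).
\]
\end{thm}

For the trivial CohFT these are Conjectures 1 and 2 of \cite{Blo22}, and in general this is Conjecture 1 of \cite{BLS24}. The correlators with $n=0$ are defined as $(2g-2)^{-1}$ times a $\tau_1$-correlator of the unit, so that case follows from $n=1$.

\begin{rem}
In the normalization of \cite{BLS24}, the minimal level carries an extra factor $(-1)^g$. This sign is omitted in the statement of the conjecture there. It is needed already for $\langle\tau_0\rangle_{0,1}$, which equals $-1/24$ in that normalization.
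\end{rem}

Theorems~\ref{thm:main} and~\ref{thm:level} together extend \cite[Proposition 3.12]{GJV05} to two Hodge classes.

\begin{cor}
In the setting of Theorem~\ref{thm:main},
\[
\frac{H^{g,l}_\mu}{(2g-1+n)!\,|\mu|}=(-1)^g\int_{\oM_{g,n}}\frac{\lambda_g\lambda_l}{\prod_{i=1}^n(1-\mu_i\psi_i)}+\bigl(\text{terms of degree}>2g-3+n-l\bigr).
\]
\end{cor}

We deduce Theorem~\ref{thm:level} from a statement in which no CohFT appears.

\begin{thm}\label{thm:cycle}
Let $n\geq1$, $2g-1+n>0$ and $j\geq0$. The polynomial $\R_g^j(\mu)$, with coefficients in $H^{2(g+j)}(\oM_{g,n+1})$, has no monomial of degree less than $j$. Its homogeneous part of degree $j$ is
\[
(-1)^g\lambda_g\sum_{d_1+\dots+d_n=j}\ \prod_{i=1}^n(\mu_i\psi_i)^{d_i}.
\]
\end{thm}

The case $j=0$ is \eqref{eq:DRzero}. For $g=0$ the polynomial is homogeneous, and the formula is known from the classical theory, see \cite{BS24}.

\subsection{Plan of the paper}

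In Section~\ref{sec:operators}, we derive an evolution equation for the rubber classes and solve it by a product of operators. In Section~\ref{sec:main}, we integrate this equation to prove Theorem~\ref{thm:main}. In Section~\ref{sec:level}, we use the product formula to prove Theorems~\ref{thm:cycle} and~\ref{thm:level}.

\section{Gluing operators}\label{sec:operators}

\subsection{States and operators}

We set up a Fock space whose coefficients are cohomology classes. Write $[q]=\{1,\dots,q\}$. For a finite set $N$, consider all products $\prod_B\oM_{g_B,B}$, where $B$ runs over the blocks of a partition of $N$ and $2g_B-2+|B|\geq0$. They parametrize possibly disconnected curves marked by $N$. The only unstable factor is $\oM_{0,2}$, which we declare to be a point and call a \emph{cylinder}. Let $\mathcal C_N$ be the direct product of the even cohomology groups of all these spaces. The grading operator $\chi$ acts on $\mathcal C_N$ as multiplication by $\sum_B(2g_B-2+|B|)$.

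For $\alpha\in\mathcal C_{N\sqcup[p]}$ and $\beta\in\mathcal C_{[p]\sqcup N'}$, let $\alpha\boxtimes\beta\in\mathcal C_{N\sqcup N'}$ be the push-forward of their exterior product by the map that glues the $p$ pairs of markings. Gluing one end of a cylinder to a marking only renames that marking. We will never glue both ends of a cylinder or create a component without markings. The grading $\chi$ is additive under $\boxtimes$.

\begin{defn}
A \emph{state} with a finite set $S$ of \emph{fixed markings} is a family of classes $\Psi(\nu)\in\mathcal C_{S\sqcup[q]}$, for $q\geq0$ and $\nu\in\Z_{>0}^q$. The family is $S_q$-equivariant and vanishes for all but finitely many $\nu$. It is supported on curves in which every connected component has a fixed marking. The \emph{vacuum} $\vac$ is the state with $S=\emptyset$ and $\vac(\emptyset)=1$.

An \emph{operator} of weight $a\in\Z$ is an $S_q$-equivariant family $F(b)\in\mathcal C_{T\sqcup[q]}$, for $b\in(\Z\setminus\{0\})^q$ with $|b|=a$, supported on connected curves. Here either $T$ consists of one fixed marking, or $T=\emptyset$, $a=0$ and $q\geq2$.
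\end{defn}

An operator acts on a state by gluing its negative markings to the state:
\begin{equation}\label{eq:action}
(F\Psi)(\nu)=\sum_{I\sqcup J=[q]}\ \sum_{p\geq0}\ \sum_{\kappa\in\Z_{>0}^p}\frac{\kappa_1\cdots\kappa_p}{p!}\,F(\nu_I,-\kappa)\boxtimes\Psi(\kappa,\nu_J).
\end{equation}
The fixed markings of $F\Psi$ are $T\sqcup S$. For two operators, exactly one of which has a fixed marking, put
\[
(F\circ G)(b)=\sum_{I\sqcup J=[q]}\ \sum_{p\geq1}\ \sum_{\kappa\in\Z_{>0}^p}\frac{\kappa_1\cdots\kappa_p}{p!}\,F(b_I,-\kappa)\boxtimes G(\kappa,b_J)
\]
and $[F,G]=F\circ G-G\circ F$. The sum over $\kappa$ is finite, since $|\kappa|$ is determined by $b_J$ and the weight of $G$. Then
\begin{equation}\label{eq:wick}
F(G\Psi)-G(F\Psi)=[F,G]\Psi.
\end{equation}
Indeed, in $F(G\Psi)$ each negative marking of $F$ is glued either to $G$ or to $\Psi$. The terms with no gluing between $F$ and $G$ are symmetric in $F$ and $G$ and cancel in the difference. The other terms add up to $(F\circ G)\Psi$, because the binomial coefficient that counts the choice of markings splits the factor $1/p!$.

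We use two operators to begin with. The first has no fixed marking:
\[
\cH(b_1,\dots,b_q)=\sum_{g:\ 2g-2+q>0}(2g-2+q)\,\DR_g(b_1,\dots,b_q).
\]
The second, $U_a$, has weight $a$ and one fixed marking. Its value $U_a(b)$ is the cylinder if $b$ is the one-element list $(a)$, and zero otherwise. In particular $U_0=0$.

\subsection{The evolution equation}

Consider the equation
\begin{equation}\label{eq:evolution}
\chi\Psi=\cH\Psi.
\end{equation}
Let $\Psi_r$ and $\cH_r$ be the parts of degree $r$ for $\chi$. Since $\cH_0=0$, the equation reads $r\Psi_r=\sum_{s=1}^{r}\cH_s\Psi_{r-s}$. Hence a solution exists and is unique for any given \emph{initial term} $\Psi_0$.

\begin{prop}\label{prop:rubber}
Let $\mu_1,\dots,\mu_n$ be positive integers, and let $\Psi_\mu$ be the solution of \eqref{eq:evolution} with initial term $U_{\mu_1}\cdots U_{\mu_n}\vac$. The value of $\Psi_\mu$ on the one-element list $(|\mu|)$ is supported on connected curves. For $2g-1+n>0$, its genus $g$ part is $\mu_1\cdots\mu_n\,\R_g(\mu)$.
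\end{prop}

\begin{proof}
This is the rubber calculus of \cite[Section 2.2]{BSSZ15}, with disconnected sources kept. For $r\geq1$, let $\oM_r^\bullet(\mu,\nu)$ be the space of rubber maps with numbered profiles $\mu$ over $0$ and $\nu$ over $\infty$, and with $r$ further branch points counted with multiplicity. The source may be disconnected, and each of its connected components has positive degree. By the Riemann-Hurwitz formula the source has $\chi=r$. Set
\[
\R_r^\bullet(\mu,\nu)=\st_*\frac{[\oM_r^\bullet(\mu,\nu)]^\vir}{1-\tilde\psi_0}.
\]
A connected component of the source that is a trivial cover of degree $\kappa$ is sent to a cylinder, and its automorphisms contribute a factor $1/\kappa$. Accordingly we define $\R_0^\bullet(\mu,\cdot)=(\mu_1\cdots\mu_n)^{-1}U_{\mu_1}\cdots U_{\mu_n}\vac$. We use three standard facts.

(i) The target and its branch points define a map to the Losev-Manin space $LM_r/S_r$. There $r\tilde\psi_0=\sum_{s=1}^{r-1}s\,\Delta_s$, where $\Delta_s$ is the boundary divisor with $s$ branch points on the side of $\infty$ \cite[Section 2.2]{BSSZ15}.

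(ii) By the degeneration formula \cite{Li02}, the intersection of the virtual class with $\Delta_s$ is obtained by gluing
\[
\sum_{p,\kappa}\frac{\kappa_1\cdots\kappa_p}{p!}\,[\oM^\bullet_{r-s}(\mu,\kappa)]^\vir\times[\oM^\bullet_{s}(\kappa,\nu)]^\vir.
\]
The class $\tilde\psi_0$ restricts to the class $\tilde\psi_0$ of the first factor.

(iii) The class $\st_*[\oM_s^\bullet(\kappa,\nu)]^\vir$ vanishes where two or more connected components of the source are nontrivial \cite[Lemma 2.3]{BSSZ15}. Where exactly one is nontrivial, it is the product of a double ramification cycle and of cylinders.

Write $\frac1{1-\tilde\psi_0}=1+\frac{\tilde\psi_0}{1-\tilde\psi_0}$ and apply (i) and (ii). We get
\[
r\,\R_r^\bullet(\mu,\nu)=\sum_{s=1}^{r}s\sum_{p,\kappa}\frac{\kappa_1\cdots\kappa_p}{p!}\,\R^\bullet_{r-s}(\mu,\kappa)\boxtimes\st_*[\oM_s^\bullet(\kappa,\nu)]^\vir,
\]
where the term $s=r$ comes from the summand $1$. In the last factor, the weight $1/\kappa_i$ of each cylinder cancels the multiplicity $\kappa_i$. By (iii) and \eqref{eq:action}, the term of index $s$ is therefore $\cH_s$ applied to $\R^\bullet_{r-s}(\mu,\cdot)$. Uniqueness gives $\Psi_\mu=\mu_1\cdots\mu_n\sum_r\R_r^\bullet(\mu,\cdot)$. Finally, a source with a single point over $\infty$ is connected.
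\end{proof}

\subsection{A product formula}

For $a\in\Z$ we define operators of weight $a$ with one fixed marking by
\[
V_a^0=U_a,\qquad V_a^d(b)=\sum_{g:\ 2g-1+q>0}\psi^{d-1}\,\DR_g(-a,b_1,\dots,b_q)\quad(d\geq1).
\]
The fixed marking is the one of weight $-a$, and $\psi$ is its cotangent class. Set
\[
V_a=\sum_{d\geq0}a^d\,V_a^d,
\]
so that $V_0=U_0=0$. For an operator $F$, let $\chi(F)$ be the operator $b\mapsto\chi(F(b))$.

\begin{lem}\label{lem:commute}
We have $\chi(V_a)=[\cH,V_a]$ for all $a\in\Z$.
\end{lem}

\begin{proof}
We may assume $a\neq0$. Since $\chi(V_a^0)=0$, it suffices to prove
\begin{equation}\label{eq:BRrec}
a\,\chi(V_a^{d+1})=[\cH,V_a^d]\qquad(d\geq0).
\end{equation}

Let $d=0$. If $a>0$, then $U_a\circ\cH=0$ and $(\cH\circ U_a)(b)=a\,\cH(b,-a)$. If $a<0$, then $\cH\circ U_a=0$ and $(U_a\circ\cH)(b)=-a\,\cH(b,-a)$. In both cases $[\cH,U_a](b)=a\,\cH(b,-a)=a\,\chi(V_a^1(b))$.

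For $d=1$ we use the splitting formula \cite[Theorem 4]{BSSZ15}. It states that for integers $w_1,\dots,w_N$ with zero sum and $w_1\neq0$,
\[
(2g-2+N)\,w_1\psi_1\DR_g(w)=\sum\rho\,\frac{\kappa_1\cdots\kappa_p}{p!}\,\DR_{g'}(w_I,-\kappa)\boxtimes\DR_{g''}(w_J,\kappa).
\]
The sum runs over $I\sqcup J=[N]$, $p\geq1$, $g'+g''+p-1=g$ and $\kappa\in\Z_{>0}^p$ with $|\kappa|=|w_I|$, both factors being stable. The coefficient is $\rho=2g''-2+|J|+p$ if $1\in I$, and $\rho=-(2g'-2+|I|+p)$ if $1\in J$. Take $w=(a,-b)$ and change all signs inside each cycle, which is allowed since the cycles are even. The left side becomes $a\,\chi(V_a^2(b))$. The terms with $1\in I$ give $(\cH\circ V_a^1)(b)$, and those with $1\in J$ give $-(V_a^1\circ\cH)(b)$.

For $d>1$, multiply the case $d=1$ by $\psi^{d-1}$ and apply the projection formula.
\end{proof}

\begin{prop}\label{prop:product}
For all integers $a_1,\dots,a_n$, the state $V_{a_1}\cdots V_{a_n}\vac$ is the solution of \eqref{eq:evolution} with initial term $U_{a_1}\cdots U_{a_n}\vac$.
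\end{prop}

\begin{proof}
Since $\chi$ is additive, $\chi(V_a\Psi)=\chi(V_a)\Psi+V_a(\chi\Psi)$. By Lemma~\ref{lem:commute} and \eqref{eq:wick}, this gives $(\chi-\cH)(V_a\Psi)=V_a\bigl((\chi-\cH)\Psi\bigr)$. The vacuum solves \eqref{eq:evolution}: it has $\chi=0$, and $\cH\vac=0$ because every term of $\cH$ has a negative marking. So $V_{a_1}\cdots V_{a_n}\vac$ is a solution. The part of $V_a$ with $\chi=0$ is $U_a$, which gives the initial term.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Integrating the evolution equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $\Lambda(y)$ multiplicatively to disconnected curves, with value $1$ on cylinders. To a state we associate the series
\[
I(\Psi)=\sum_{q\geq0}\frac1{q!}\sum_{\nu\in\Z_{>0}^q}\Bigl(\int\Lambda(y)\Psi(\nu)\Bigr)X_{\nu_1}\cdots X_{\nu_q}
\]
in variables $X_1,X_2,\dots$, taken separately in each degree of $\chi$.

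\paragraph{Step 1.} We compute the action of $\cH$. The pull-back of $\Lambda(y)$ under a gluing map is the product of the classes $\Lambda(y)$ of the pieces. By \eqref{eq:action}, $I(\cH\Psi)=\widehat\cH\,I(\Psi)$, where
\[
\widehat\cH=\sum_{q,p}\frac{1}{q!\,p!}\sum_{\nu\in\Z_{>0}^q,\ \kappa\in\Z_{>0}^p}\Bigl(\int\Lambda(y)\,\cH(\nu,-\kappa)\Bigr)\prod_{i=1}^qX_{\nu_i}\prod_{i=1}^p\kappa_i\frac{\partial}{\partial X_{\kappa_i}}.
\]
A cycle $\DR_h$ with $N\geq2$ markings has dimension $2h-3+N$. It pairs nontrivially with $\Lambda(y)$ only if $2h-3+N\leq h$. This leaves $(h,N)=(0,3)$, with integral $1$, and $(h,N)=(1,2)$, with $\int\lambda_1\DR_1(a,-a)=a^2/24$ (see \eqref{eq:CMW} below). Thus $\widehat\cH_1=W$, $\widehat\cH_2=\frac{y}{12}D_3$, and the other parts vanish, where
\[
W=\frac12\sum_{a,b\geq1}\Bigl(abX_{a+b}\frac{\partial^2}{\partial X_a\partial X_b}+(a+b)X_aX_b\frac{\partial}{\partial X_{a+b}}\Bigr),\qquad D_e=\sum_{a\geq1}a^eX_a\frac{\partial}{\partial X_a}.
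\]

\paragraph{Step 2.} Put $Z_r=r!\,I\bigl((\Psi_\mu)_r\bigr)$. Equation~\eqref{eq:evolution} becomes
\[
Z_0=X_{\mu_1}\cdots X_{\mu_n},\qquad Z_r=WZ_{r-1}+(r-1)\frac{y}{12}D_3Z_{r-2},
\]
with $Z_{-1}=0$. Hence $[y^l]Z_r$ is a sum over the words with $m=r-2l$ letters $W$ and $l$ letters $D_3$, applied to $Z_0$. Suppose that the $j$-th letter $D_3$ acts after $s_j$ letters $W$. It then leads from the index $s_j+2j-2$ to the index $s_j+2j$, so it carries the factor $(s_j+2j-1)/12$.

\paragraph{Step 3.} For a permutation $\sigma$, let $X_\sigma$ be the product of the variables indexed by its cycle lengths. Then $D_3X_\sigma=N_3(\sigma)X_\sigma$. Moreover $W$ is the cut-and-join operator \cite{GJ97}, so $WX_\sigma=\sum_\gamma X_{\gamma\sigma}$, the sum being over all transpositions. Take $r=2g-1+n$. By Step 2 and Definition~\ref{def:H},
\[
[y^lX_{|\mu|}]\,Z_r=\mu_1\cdots\mu_n\,H_\mu^{g,l}.
\]
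By Proposition~\ref{prop:rubber}, the same coefficient equals $r!\,\mu_1\cdots\mu_n\int\lambda_l\R_g(\mu)$. Therefore
\[
\frac{H_\mu^{g,l}}{r!}=\int_{\oM_{g,n+1}}\lambda_l\,\R_g(\mu)=\int_{\oM_{g,n}}\lambda_l\,\pi_*\R_g(\mu).
\]
Proposition~\ref{prop:BLS} for the trivial CohFT now gives the theorem.
\end{proof}

\subsection{Two complements}

\paragraph{A recursion.} Let $H_\mu^{g,l}(t)$ be obtained from Definition~\ref{def:H} by replacing $s_j+2j-1$ with $t+s_j+2j-1$, and set it to zero unless $0\leq l\leq g$. We have $H^{0,0}_{(\mu_1)}(t)=1/\mu_1$, and for $(g,n)\neq(0,1)$
\begin{align*}
H_\mu^{g,l}(t)={}&\sum_{i<j}(\mu_i+\mu_j)\,H^{g,l}_{\mu_{[n]\setminus\{i,j\}},\,\mu_i+\mu_j}(t+1)+\frac12\sum_{i=1}^n\sum_{\substack{a+b=\mu_i\\a,b\geq1}}ab\,H^{g-1,l}_{\mu_{[n]\setminus\{i\}},\,a,b}(t+1)\\
&+\frac{t+1}{12}\,(\mu_1^3+\dots+\mu_n^3)\,H_\mu^{g-1,l-1}(t+2).
\end{align*}
The last term collects the summands with $s_1=0$. In the other summands we remove $\gamma_1$, which either joins two cycles or cuts one. With Theorem~\ref{thm:main}, this computes all the correlators of $F^{(q)}$ using only sums of powers of integers.

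\paragraph{The Hodge CohFT.} The proof above also applies to $c_{g,n;k}=\lambda_k$, whose hierarchy is the quantum intermediate long wave hierarchy \cite{BR16}. Replace $\Lambda(y)$ with $\Lambda(y)\Lambda(y')$. By dimension, and since $\lambda_h^2=0$ for $h\geq1$, the only nonzero integrals in Step 1 are the one with $(h,N)=(0,3)$ and
\begin{equation}\label{eq:CMW}
\int_{\oM_{h,2}}\lambda_h\lambda_{h-1}\DR_h(a,-a)=\frac{|B_{2h}|}{2h\,(2h)!}\,a^{2h}\qquad(h\geq1),
\end{equation}
computed in \cite{CMW12}; see also \cite[Section 4.2]{BR16}. The recursion of Step 2 becomes
\[
Z_r=WZ_{r-1}+(y+y')\sum_{1\leq h\leq r/2}\binom{r-1}{2h-1}\frac{|B_{2h}|}{2h}\,(yy')^{h-1}D_{2h+1}Z_{r-2h}.
\]
By Proposition~\ref{prop:rubber}, the integral in \eqref{eq:BLS} is then $[y^ly'^kX_{|\mu|}]Z_r/(r!\,\mu_1\cdots\mu_n)$, with $r=2g-1+n$. So these correlators are weighted counts of one-part factorizations as well.

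\section{Proof of the level structure}\label{sec:level}

Fix $g\geq0$ and $n\geq1$ with $2g-1+n>0$. We first expand the product formula as a sum over graphs. We then prove the two assertions of Theorem~\ref{thm:cycle} in turn, and deduce Theorem~\ref{thm:level}.

\subsection{A sum over graphs}

Let $\ba\in\Z^n$ and $\bd\in\Z_{\geq0}^n$. Consider the class
\[
\bigl(U_{-|\ba|}V_{a_1}^{d_1}\cdots V_{a_n}^{d_n}\vac\bigr)(\emptyset)\in\mathcal C_{[n+1]},
\]
where the fixed markings are named $n+1,1,\dots,n$ from left to right. Let $C_\bd(\ba)\in H^*(\oM_{g,n+1})$ be its part supported on connected curves of genus $g$. Repeated use of \eqref{eq:action} gives
\begin{equation}\label{eq:graphs}
C_\bd(\ba)=\sum_\Gamma\frac{1}{\prod_{i<j}m_{ij}!}\sum_{\kappa}\ \prod_{e}\kappa_e\cdot\xi_{\Gamma*}\Bigl(\prod_{i:\,d_i\geq1}\psi_i^{d_i-1}\,\DR_{g_i}(-a_i,\kappa_i^+,-\kappa_i^-)\Bigr).
\end{equation}
The notation is as follows.
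\begin{itemize}
\item $\Gamma$ is a connected graph without self-loops on the vertices $0,1,\dots,n$, with $m_{ij}$ edges between $i$ and $j$. The vertex $0$ stands for $U_{-|\ba|}$ and carries the marking $n+1$. The vertex $i\geq1$ carries the marking $i$.
\item The vertex $0$ and the vertices with $d_i=0$ are cylinders, so they have exactly one edge. Each other vertex has a genus $g_i$ and is stable, and $\sum g_i+h^1(\Gamma)=g$. There are finitely many such graphs, and $\xi_\Gamma$ is the gluing map.
\item $\kappa$ assigns a positive integer to each edge. The list $\kappa_i^+$ consists of the values on the edges from $i$ to smaller vertices, and $\kappa_i^-$ of those on the edges to larger vertices. We require $a_i=|\kappa_i^+|-|\kappa_i^-|$ for $1\leq i\leq n$.
\end{itemize}

Two properties can be read from \eqref{eq:graphs}. First, $C_{\mathbf 0}=0$, because a connected graph made of cylinders has $(g,n)=(0,1)$. For $\bd\neq\mathbf0$, a graph with $v$ stable vertices and $E$ edges between them has $g=\sum g_i+E-v+1$. Its contribution has complex degree $\sum(g_i+d_i-1)+E$, so
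\begin{equation}\label{eq:degree}
C_\bd(\ba)\in H^{2(g-1+|\bd|)}(\oM_{g,n+1}).
\end{equation}
Second, let $S=\{i:d_i\geq1\}$, and let $\mathbf1_S\in\{0,1\}^n$ be its indicator vector. The projection formula gives
\begin{equation}\label{eq:psi}
C_\bd(\ba)=C_{\mathbf1_S}(\ba)\prod_{i\in S}\psi_i^{d_i-1}.
\end{equation}

\begin{lem}\label{lem:modes}
For $j\geq0$ and $\ba\in\Z^n$,
\[
\sum_{|\bd|=j+1}a_1^{d_1}\cdots a_n^{d_n}\,C_\bd(\ba)=\begin{cases}|\ba|\,a_1\cdots a_n\,\R_g^j(\ba)&\text{if all }a_i>0,\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Let $\Psi=V_{a_1}\cdots V_{a_n}\vac$. By \eqref{eq:degree}, the left side is the part of $(U_{-|\ba|}\Psi)(\emptyset)$ that lies in $H^{2(g+j)}(\oM_{g,n+1})$.

If all $a_i$ are positive, then $\Psi=\Psi_\ba$ by Proposition~\ref{prop:product}, and $(U_{-|\ba|}\Psi)(\emptyset)=|\ba|\,\Psi(|\ba|)$. We conclude by Proposition~\ref{prop:rubber}. If some $a_i$ is zero, then $\Psi=0$.

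Suppose that some $a_i$ is negative. In the initial term $U_{a_1}\cdots U_{a_n}\vac$, the cylinder of $U_{a_i}$ is glued to another cylinder. So every curve in this term contains a cylinder whose two markings are both fixed and lie in $[n]$. By Proposition~\ref{prop:product}, $\Psi$ is obtained from the initial term by applying parts of $\cH$. Neither $\cH$ nor $U_{-|\ba|}$ can be glued to such a cylinder. It remains a connected component that does not contain the marking $n+1$, and no connected curve occurs.
\end{proof}

\subsection{The order of vanishing}

Let
\[
P(x)=\sum_{\kappa\geq1}\kappa e^{\kappa x}=\frac{1}{4\,\mathrm{sh}^2(x/2)},
\]
where the series converges for $\Real x<0$. The poles of $P$ are the points of $2\pi\sqrt{-1}\,\Z$. Put $x_0=0$, and write $\partial=(\partial_{x_1},\dots,\partial_{x_n})$ and $z^\bd=z_1^{d_1}\cdots z_n^{d_n}$.

\begin{defn}
A function of $x_1,\dots,x_n$ is \emph{connected} if it is a finite linear combination, with coefficients in $H^*(\oM_{g,n+1},\mathbb C)$, of products
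\[
\prod_{e=\{i<j\}}P^{(m_e)}(x_j-x_i),\qquad m_e\geq0,
\]
taken over the edges of a connected graph without self-loops on $\{0,\dots,n\}$.
\end{defn}

Partial derivatives of connected functions are connected.

\paragraph{Step 1: the Laplace transform.} Define
\[
\omega_\bd(x)=\sum_{\ba\in\Z^n}C_\bd(\ba)\,e^{a_1x_1+\dots+a_nx_n}.
\]
In \eqref{eq:graphs}, summing over $\ba$ removes the constraints on $\kappa$, and $\sum_ia_ix_i=\sum_{e=\{i<j\}}\kappa_e(x_j-x_i)$. By the polynomiality of the double ramification cycle, the summand of \eqref{eq:graphs} is a polynomial in the $\kappa_e$, divisible by $\prod_e\kappa_e$. Hence the series converges absolutely for $0>\Real x_1>\dots>\Real x_n$, and $\omega_\bd$ is a connected function.

Let $Q_j(z)=|z|\,\R_g^j(z)$, where $|z|=z_1+\dots+z_n$. This is a polynomial by Proposition~\ref{prop:BLS}. Multiply the identity of Lemma~\ref{lem:modes} by $e^{\sum a_ix_i}$ and sum over $\ba$. We obtain
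\begin{equation}\label{eq:key}
\sum_{|\bd|=j+1}\partial^\bd\omega_\bd=Q_j(\partial)\,\bigl(P(x_1)\cdots P(x_n)\bigr).
\end{equation}
Both sides are rational functions of $e^{x_1},\dots,e^{x_n}$. They agree on an open set, so they agree everywhere.

\paragraph{Step 2: the Fourier transform.} Choose $0<\theta_1<\dots<\theta_n<2\pi$, and let $\mathcal L$ be the product of the lines $x_i\in\mathbb R+\sqrt{-1}\,\theta_i$. On $\mathcal L$, each difference $x_j-x_i$ with $0\leq i<j\leq n$ lies on a horizontal line that avoids the poles of $P$. Hence
\[
|P^{(m)}(x_j-x_i)|\leq\mathrm{const}\cdot e^{-|\Real(x_j-x_i)|}
\]
on $\mathcal L$. In a connected graph each vertex $k$ is joined to $0$ by a path, so $|\Real x_k|\leq\sum_{e=\{i<j\}}|\Real(x_j-x_i)|$. Every connected function $f$ is therefore
\[
O\bigl(e^{-(|\Real x_1|+\dots+|\Real x_n|)/n}\bigr)
\]
on $\mathcal L$. It follows that
\[
\widehat f(z)=\int_{\mathcal L}e^{-z_1x_1-\dots-z_nx_n}f(x)\,dx_1\cdots dx_n
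\]
is holomorphic for $|\Real z_i|<1/n$. Integration by parts gives $\widehat{\partial_{x_i}f}=z_i\widehat f$.

The product $P(x_1)\cdots P(x_n)$ is connected. Call its transform $\Phi(z)$. Since $-\frac12\coth(x/2)$ is a primitive of $P$, the integral of $P$ along each of our lines is $-1$. Thus $\Phi(0)=(-1)^n$.

\paragraph{Step 3: conclusion.} The transform of \eqref{eq:key} is
\begin{equation}\label{eq:fourier}
Q_j(z)\,\Phi(z)=\sum_{|\bd|=j+1}z^\bd\,\widehat\omega_\bd(z).
\end{equation}
The right side vanishes to order at least $j+1$ at $z=0$, and $\Phi(0)\neq0$. So $Q_j=|z|\R_g^j$ has no monomial of degree less than $j+1$. Multiplication by $|z|$ is injective, hence $\R_g^j$ has no monomial of degree less than $j$. This is the first assertion of Theorem~\ref{thm:cycle}.

\subsection{The lowest term}

Let $L_j(z)$ be the homogeneous part of degree $j$ of $\R_g^j(z)$, and let $L=\sum_jL_j$. This sum is finite, because $\R_g^j=0$ for $g+j>\dim\oM_{g,n+1}$. The terms of degree $j+1$ in \eqref{eq:fourier} give
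\[
|z|\,L_j(z)=(-1)^n\sum_{|\bd|=j+1}z^\bd\,\widehat\omega_\bd(0).
\]
For a nonempty subset $S\subset[n]$, set $K_S=(-1)^n\,\widehat\omega_{\mathbf1_S}(0)\in H^*(\oM_{g,n+1},\mathbb C)$. Sum over $j$, group the vectors $\bd$ by their support, and use \eqref{eq:psi}. We find
\[
|z|\,L(z)=\sum_{S\neq\emptyset}K_S\prod_{i\in S}\frac{z_i}{1-z_i\psi_i}.
\]
Put $Y(z)=L(z)\prod_{i=1}^n(1-z_i\psi_i)$. Then $Y$ is a polynomial, and
\[
(z_1+\dots+z_n)\,Y(z)=\sum_{S\neq\emptyset}K_S\prod_{i\in S}z_i\prod_{i\notin S}(1-z_i\psi_i).
\]
The right side has degree at most $1$ in each variable $z_i$. The factor $z_1+\dots+z_n$ is monic of degree $1$ in each variable. Hence $Y$ has degree $0$ in each variable, that is, $Y$ is constant. By \eqref{eq:DRzero},
\[
Y=Y(0)=\R_g^0(0)=\DR_g(0,\dots,0)=(-1)^g\lambda_g.
\]
Therefore
\[
L(z)=\frac{(-1)^g\lambda_g}{\prod_{i=1}^n(1-z_i\psi_i)},
\]
and the proof of Theorem~\ref{thm:cycle} is complete.\qed

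\subsection{The minimal level of the correlators}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
For dimension reasons, the only term of $\R_g$ that contributes to \eqref{eq:BLS} is $\R_g^j$ with
\[
j=2g-2+n-l-k.
\]
The theorem concerns the correlators with $\sum d_i\leq j-1$, so we may assume $j\geq1$. We have $\lambda_g=\pi^*\lambda_g$, and the string equation for $\psi$-classes gives
\[
\pi_*\sum_{|\bd|=j}\ \prod_{i=1}^n(\mu_i\psi_i)^{d_i}=|\mu|\sum_{|\bd|=j-1}\ \prod_{i=1}^n(\mu_i\psi_i)^{d_i}.
\]
By Theorem~\ref{thm:cycle}, it follows that
\[
\frac{1}{|\mu|}\,\pi_*\R_g^j(\mu)=(-1)^g\lambda_g\sum_{|\bd|=j-1}\ \prod_{i=1}^n(\mu_i\psi_i)^{d_i}+(\text{terms of degree}>j-1).
\]
Substitute this in \eqref{eq:BLS}. The correlator vanishes for $\sum d_i<j-1$. For $\sum d_i=j-1=2g-3+n-l-k$, the sign in \eqref{eq:BLS} is $(-1)^g$. It cancels the sign above, and the correlator equals $\int_{\oM_{g,n}}\lambda_g\lambda_l\,\psi_1^{d_1}\cdots\psi_n^{d_n}\,c_{g,n;k}(v_1,\dots,v_n)$.
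\end{proof}

\end{document}
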